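# Optimal thermal insulation has no singularities in the plane or around bodies of revolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kriventsov proved that, wherever it is flat, the free boundary in the thermal insulation problem is a union of two $C^{1,\alpha}$ graphs. We remove the flatness hypothesis in the plane, for all quasiminimizers. This answers a question of Caffarelli and Kriventsov. We also remove it in every dimension for bodies of revolution. Finally, for minimizers in every dimension, we improve $C^{1,\alpha}$ to $C^{1,1}$.

## 1. Introduction

### 1.1. Setting

Let $n\ge2$ and $\lambda>0$. For $w\in SBV$, with jump set $J_w$ and traces $\overline w,\underline w$, put
$$F(w;B)=\int_B|\nabla w|^2+\int_{J_w\cap B}(\overline w^2+\underline w^2)\,d\mathcal H^{n-1},\qquad F_\lambda(w;B)=F(w;B)+\lambda|\{w>0\}\cap B|.$$
The *insulation problem* for a bounded open set $\Omega$ is to minimize $F_\lambda(\cdot\,;\mathbb R^n)$ among functions equal to $1$ on $\Omega$. Minimizers exist, have bounded support, and take values in $\{0\}\cup[\delta,1]$ for some $\delta>0$ [BL, CK].

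A *local minimizer* in an open set $D$ is a function $u\in SBV_{\rm loc}(D)$ with values in $\{0\}\cup[\delta,1]$ that minimizes $F_\lambda$ under compactly supported perturbations. Its free boundary $K_u$ is the closure of its approximate discontinuity set.

Fix $\delta,s\in(0,1)$. Following [K], $u$ is a *quasiminimizer* in $D$ with constant $\Lambda$ if it takes values in $\{0\}\cup[\delta,\delta^{-1}]$ and, for every $B_r(x)\subset D$ with $r\le1$:

- $F(u;B_r(x))\le F(w;B_r(x))+\Lambda r^{n-1+s}$ whenever $w-u$ has compact support in $B_r(x)$;
- $\delta r^{n-1}\le\mathcal H^{n-1}(J_u\cap B_r(x))\le\delta^{-1}r^{n-1}$ if $x\in K_u$.

Local minimizers are quasiminimizers, with a smaller $\delta$ ([CK, Theorem 5.1], [LM, §2]). For a quasiminimizer, $\mathcal H^{n-1}(K_u\setminus J_u)=0$. Setting $u$ to zero in a ball gives
$$F(u;B_r(x))\le C(1+\Lambda r^s)r^{n-1}.\tag{1.1}$$
By Morrey's lemma $u$ is continuous off $K_u$. We put $A_u=\{u>0\}\setminus K_u$.

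In orthonormal coordinates $y=(y',y_n)$ centred at $x$, let $Q_R(x)=\{|y'|<R,\ |y_n|<R\}$. We call $u$ *regular in* $Q=Q_R(x)$ if $K_u\cap Q$ is the union of the graphs of functions $g_-\le g_+$ with
$$|g_\pm|\le R/4,\qquad|\nabla g_\pm|\le1/4,\qquad R^\alpha[\nabla g_\pm]_\alpha\le1,$$
and one of the following holds, where $O_\pm=\{y\in Q:\pm(y_n-g_\pm(y'))>0\}$:

- (two-sided case) $A_u\cap Q=O_+\cup O_-$;
- (one-sided case) $g_-=g_+$ and $A_u\cap Q=O_+$.

The sets $O_\pm$ contained in $A_u$ are the *sides*. Flatness is measured by
$$\beta_K(x,r)=\inf_{|e|=1}\ \sup_{y\in K\cap B_r(x)}r^{-1}|(y-x)\cdot e|.$$

### 1.2. Previous results

The following is [K, Theorem 14.1], in scale-invariant form (see also [LM, §2]).

**Theorem 0 (Kriventsov).** *There are $\varepsilon_0,\alpha\in(0,1)$, depending on $n,\delta,s$, with the following property. If $u$ is a quasiminimizer in $B_r(x)$, $x\in K_u$, and $\beta_{K_u}(x,r)+r+\Lambda r^s\le\varepsilon_0$, then $u$ is regular in a cylinder $Q_{r/8}(x)$.*

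For minimizers, [K] also proves smoothness in the one-sided case. In the two-sided case it gives only $C^{1,\alpha}$.

Caffarelli and Kriventsov [CK] gave criteria for flatness. In the plane they proved it at boundary points of components of $\{u=0\}$, and left open the points where such components accumulate. Whether $\overline{J_u}\setminus J_u$ is empty is stated in [K] as open even for $n=2$.

The best general bound I know is due to Labourie and Milakis [LM]. They show that the singular set has Hausdorff dimension less than $n-1$, and that $\nabla u\in L^p_{\rm loc}$ for some $p>2$. They suggest that in the plane the singular set is empty and $p=\infty$.

### 1.3. New results

**Theorem A.** *Let $n=2$ and $\varepsilon\in(0,1)$. There is $c=c(\varepsilon,\delta,s)>0$ with the following property. If $u$ is a quasiminimizer in $B_r(x)$, $x\in K_u$, $r\le1$ and $\Lambda r^s\le1$, then $\beta_{K_u}(x,\rho)\le\varepsilon$ for some $\rho\in[cr,\varepsilon r]$.*

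*In particular, with no flatness assumption, $u$ is regular in a square $Q_R(x)$ with $R\ge c(\delta,s)r$.*

**Theorem B.** *Let $n\ge3$. Suppose that $D$ and a local minimizer $u$ in $D$ are invariant under the rotations fixing an axis. Then $u$ is regular in a cylinder around every point of $K_u$, including the points on the axis.*

For the next statement put $\mathcal Mg=\operatorname{div}\big(\nabla g/\sqrt{1+|\nabla g|^2}\big)$. Let $b_\pm(y')$ be the trace of $u$ from the side $O_\pm$. With $\nabla_\tau u$ the tangential gradient from that side, put
$$f_\pm=1-\frac{|\nabla_\tau u|^2+\lambda}{b_\pm^2}.$$

**Theorem C.** *Let $n\ge2$, and let a local minimizer $u$ be regular in $Q_R(x)\subset D$, with $R\le1$. Then $g_\pm\in C^{1,1}_{\rm loc}$ and, with $C=C(n,\delta,\lambda,\alpha)$,*
$$|\nabla u|\le CR^{-1/2}\ \text{ in }Q_{R/2}(x),\qquad|D^2g_\pm|\le C/R\ \text{ in }\{|y'|<R/2\}.$$
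*In the one-sided case $\mathcal Mg_+=f_+$. In the two-sided case, with $I=\{g_+=g_-\}$,*
$$b_+^2(f_+-\mathcal Mg_+)=b_-^2(f_-+\mathcal Mg_-)=\frac{f_++f_-}{b_+^{-2}+b_-^{-2}}\,1_I.\tag{1.2}$$
*Moreover $g_\pm\in C^\infty$ off $\partial I$, and everywhere on $I$ we have $f_++f_-\ge0$ and $b_+\ne b_-$.*

**Corollary D.** *Let $\Omega$ be any bounded open set in $\mathbb R^2$, or any bounded open set in $\mathbb R^n$ invariant under the rotations fixing an axis. Let $u$ solve the insulation problem. Then, in $\mathbb R^n\setminus\overline\Omega$:*

1. *$K_u=J_u$, and near each of its points $K_u$ is a union of at most two $C^{1,1}$ graphs.*
2. *$\nabla u\in L^\infty_{\rm loc}$.*
3. *If $\lambda\ge1$, then $K_u$ is a smooth embedded hypersurface with $u=0$ on one side. This includes the normalization $\lambda=1$ used in [CK, LM].*

**Scope.** Theorem A fails for $n\ge8$. Let $E$ be a perimeter minimizer bounded by the Simons cone (times $\mathbb R^{n-8}$). For $0\le w\le1$ we have $|D(w^2)|(B)\le F(w;B)+|B|$, so $1_E$ is a singular quasiminimizer by the coarea formula. We do not settle the case of non-symmetric minimizers for $n\ge3$.

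By (1.2), the graphs are not $C^2$ near a point where $f_++f_->0$ and where both $I$ and its complement have positive measure in every neighbourhood. So $C^{1,1}$ is the natural limit, although we do not construct a minimizer with such a point.

**Origin of the methods.** Section 4 adapts the translation argument in Deangelis's solution of the Mumford–Shah conjecture [De] (see also [O]). We carry it out in all dimensions, with a zero phase, weights, and a possibly disconnected complement. The Mumford–Shah classification theorems used to conclude in [De] are not available for our functional. We replace them by a convexity argument in the plane and a stream function argument at the axis. The blow-up scaling is that of Bonnet and [CK]. Theorem C uses techniques familiar from the two-membrane problem [S, WZ].

## 2. Proof of Theorem C

We will often use the following observation. Suppose $w$ is $H^1$ on the sides of an ordered pair of graphs and zero elsewhere. Then its surface energy is at most the sum, over the sides, of the integrals of its squared traces. For $w=u$ equality holds, because $\mathcal H^{n-1}(K_u\setminus J_u)=0$.

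**Step 1: the gradient bound.** Varying $u$ on one side shows that $u$ is harmonic there, with $\partial_\nu u=-u$ on the graph, where $\nu$ is the outer normal. Let $m$ be the mean of $u$ on the side, and put $v=R^{-1/2}(u(x+R\,\cdot)-m)$.

By the energy bound, $v$ is bounded in $H^1$. It satisfies $\partial_\nu v+Rv=-R^{1/2}m$. Schauder estimates for conormal problems [L, Chapter 5] bound $v$ locally in $C^{1,\alpha}$, up to the graph. This proves the gradient bound.

We replace $g_\pm,b_\pm,f_\pm$ by $R^{-1}g_\pm(R\,\cdot)$, $b_\pm(R\,\cdot)$, $Rf_\pm(R\,\cdot)$ in Steps 3 and 4. These are locally bounded in $C^{1,\alpha}$, $C^{1,\alpha}$, $C^\alpha$ respectively, and (1.2) is invariant under this change.

**Step 2: moving one side.** Write $O=O_+$, $g=g_+$, $b=b_+$, and $\ell=\sqrt{1+|\nabla g|^2}$. Let $\varphi\in C_c^\infty(Q)$ equal $\psi(y')$ near the graphs, and put $\Phi_t(y)=y+t\varphi e_n$.

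If $v$ is harmonic in $O$ and $C^1$ up to the graph, then $|\nabla v|^2e_n-2\partial_nv\,\nabla v$ is divergence free. Hence
$$\begin{aligned}\frac d{dt}\Big|_0\int_{\Phi_t(O)}|\nabla(v\circ\Phi_t^{-1})|^2&=\int_O\big(|\nabla v|^2\partial_n\varphi-2\partial_nv\,\nabla v\cdot\nabla\varphi\big)\\&=-\int\big(|\nabla v|^2+2\ell\,\partial_nv\,\partial_\nu v\big)\psi\,dy'.\end{aligned}\tag{2.1}$$
Apply this to $v=u$. The volume term has derivative $-\lambda\int\psi$, and the surface term has derivative $\int b^2\ell^{-1}\nabla g\cdot\nabla\psi$. On the graph,
$$\ell^{-1}\nabla b\cdot\nabla g=-b+\ell\,\partial_nu,\qquad|\nabla u|^2=|\nabla_\tau u|^2+b^2.$$
So the total derivative is $\langle p_+,\psi\rangle$, where $p_\pm=b_\pm^2(f_\pm\mp\mathcal Mg_\pm)$ in the sense of distributions. For the lower side it is $-\langle p_-,\psi\rangle$.

In the one-sided case this gives $p_+=0$. In the two-sided case we may move both sides together. We may also move the upper side alone, upwards anywhere and in both directions off $I$. Therefore $p_+=p_-=:p$ is a nonnegative measure supported in $I$.

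**Step 3: the equation.** Put $h=g_+-g_-\ge0$, $f=f_++f_-$ and $\gamma=b_+^{-2}+b_-^{-2}$. Then
$$\mathcal Lh:=\operatorname{div}(\mathbb A\nabla h)=\mathcal Mg_+-\mathcal Mg_-=f-\gamma p,$$
with $\mathbb A$ bounded and uniformly elliptic. Test with $\psi\min(h/\epsilon,1)$, where $\psi\ge0$, drop the term quadratic in $\nabla h$, and let $\epsilon\to0$. This gives $\mathcal Lh\ge f1_{\{h>0\}}$, that is, $0\le\gamma p\le f1_I$.

So $\mathcal Mg_\pm$ are locally bounded. Difference quotients and the $L^q$ theory [GT, Chapters 8–9] bound $g_\pm$ in $W^{2,q}_{\rm loc}$ for every $q<\infty$. Since $\nabla h=0$ on $I$ and $D^2h=0$ a.e. on $I$, we obtain (1.2).

**Step 4: the $C^{1,1}$ bound.** All estimates below are uniform on compact subsets of the unit ball of $\mathbb R^{n-1}$. Let $y_0\in I$. Since $|\mathcal Lh|\le C$, Harnack's inequality gives
$$0\le h\le C\rho^2\quad\text{in }B_\rho(y_0).\tag{2.2}$$

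Write $\mathcal Mg=\mathcal A(\nabla g):D^2g$, and put
$$\mathcal A_0=\mathcal A(\nabla g_\pm(y_0)),\qquad m=b_+^2(y_0)g_++b_-^2(y_0)g_-.$$
By (1.2), $b_+^2\mathcal Mg_++b_-^2\mathcal Mg_-=b_+^2f_+-b_-^2f_-\in C^\alpha$. Hence $\mathcal A_0:D^2m=\text{const}+e$, where
$$|e(y)|\le C|y-y_0|^\alpha\big(1+|D^2g_+|+|D^2g_-|\big).$$

Take $q=2n/\alpha$, and let $\|\cdot\|_\rho$ be the $L^q$ norm on $B_\rho(y_0)$ for normalized Lebesgue measure. Then $\|e\|_\rho\le C\rho^{\alpha/2}$.

Solve $\mathcal A_0:D^2m_1=e$ in $B_\rho(y_0)$ with zero boundary values. Then $\|D^2m_1\|_\rho\le C\rho^{\alpha/2}$, and the entries of $D^2(m-m_1)$ solve the homogeneous equation. Let $\Theta(\rho)=\inf_M\|D^2m-M\|_\rho$, the infimum being over constant matrices. Interior estimates give
$$\Theta(\theta\rho)\le C\theta\,\Theta(\rho)+C_\theta\rho^{\alpha/2}\qquad(0<\theta<1/2).$$
Iterating with a small $\theta$ yields $\Theta(\rho)\le C\rho^{\alpha/2}$. Summing over dyadic radii yields $\|D^2m\|_\rho\le C$. At Lebesgue points, this bounds $D^2g_+=D^2g_-$ a.e. on $I$.

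By Morrey's inequality and (2.2), it also shows that each $g_\pm$ is within $C\rho^2$ of an affine function on $B_\rho(y_0)$. Now let $y\notin I$, and let $d=\operatorname{dist}(y,I)$ be small. In $B_d(y)$ we have $\mathcal A(\nabla g_\pm):D^2g_\pm=\pm f_\pm$, and $g_\pm$ is within $Cd^2$ of an affine function. Schauder estimates give $|D^2g_\pm(y)|\le C$. If $d$ is not small, they give this directly.

**Step 5: the remaining claims.** Off $I$ we have $\mathcal Mg_\pm=\pm f_\pm$. In the interior of $I$ we have $(b_+^2+b_-^2)\mathcal Mg_\pm=b_+^2f_+-b_-^2f_-$. In both regions, $g_\pm\in C^{k,\alpha}$ gives $u\in C^{k,\alpha}$ on the sides, hence $g_\pm\in C^{k+1,\alpha}$. This proves smoothness.

Suppose $f(y_0)<0$ at some $y_0\in I$. Then $\mathcal Lh\le f<0$ near $y_0$. The strong minimum principle gives $h\equiv0$ there, which is absurd.

Finally suppose $b_+(y_0)=b_-(y_0)=b$ at some $y_0\in I$, and centre balls at the corresponding point of $K_u$. Then $|u-b|=O(\rho)$ on $A_u\cap B_{2\rho}$. Let $\zeta$ be a cutoff between $B_\rho$ and $B_{2\rho}$. Compare $u$ with the function equal to $b$ in $B_\rho$ and to $(u+\zeta(b-u))1_{A_u}$ outside.

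This saves surface energy at least $c\rho^{n-1}$ in $B_\rho$. The new jump on $\partial B_\rho$ lies between two tangent graphs and costs $o(\rho^{n-1})$. All other changes cost $O(\rho^n)$. This contradicts minimality. ∎

## 3. Blow-up limits

In this section and the next, $n\ge2$ is arbitrary.

Let $u_k$ be quasiminimizers in $B_{R_kr_k}(x_k)$ with constants $\delta,s,\Lambda_k$. Assume that $x_k\in K_{u_k}$, $R_k\to\infty$, and $r_k+\Lambda_kr_k^s\to0$. Put
$$U_k(y)=u_k(x_k+r_ky),\qquad K_k=K_{U_k},\qquad A_k=A_{U_k},$$
$$\xi_k=r_k^{-1/2}\nabla U_k,\qquad\mu_k=(\overline U_k^2+\underline U_k^2)\,\mathcal H^{n-1}|_{K_k}.$$
On each fixed ball, $U_k$ minimizes
$$W\mapsto r_k^{-1}\int|\nabla W|^2+\int_{J_W}(\overline W^2+\underline W^2)\,d\mathcal H^{n-1}$$
up to an error $o(1)$ that is independent of the competitor. For balls in a fixed bounded set and large $k$,
$$\int_{B_\rho(y)}|\xi_k|^2+\mu_k(B_\rho(y))\le C\rho^{n-1},\qquad\mu_k(B_\rho(y))\ge c\rho^{n-1}\ \text{ if }y\in K_k.\tag{3.1}$$

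Along a subsequence, $K_k\to K$ in the local Hausdorff sense and $\xi_k\rightharpoonup\xi$ in $L^2_{\rm loc}$. We call $(K,\xi)$ a *limit*, and we pass to further subsequences freely. The rescalings $(K/t,\,t^{1/2}\xi(t\,\cdot))$ are limits. By a diagonal argument, so are their subsequential limits as $t\to0$ or $t\to\infty$.

A weak limit of $\mu_k$ has support $K$ and inherits (3.1). So it is comparable to $\mathcal H^{n-1}|_K$ [AFP, Theorem 2.56], and
$$c\rho^{n-1}\le\mathcal H^{n-1}(K\cap B_\rho(y))\le C\rho^{n-1}\qquad(y\in K,\ \rho>0).\tag{3.2}$$
Since $0\in K$, the set $K$ is unbounded.

By (3.1) and Morrey's lemma, we may assume $U_k\to a$ locally uniformly off $K$. Here $a$ is locally constant, with values in $\{0\}\cup[\delta,\delta^{-1}]$. Put $A=\{a>0\}$ and $V=\{a=0\}$. These open sets partition $\mathbb R^n\setminus K$. We have $\xi=0$ on $V$, and $1_{A_k}\to1_A$ a.e.

Call $y\in K$ *flat* if $\liminf_{\rho\to0}\beta_K(y,\rho)=0$. Let $S$ be the set of non-flat points of $K$.

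If $y$ is flat, Theorem 0 makes $U_k$ regular, for large $k$, in cylinders of a fixed size with centres tending to $y$. By Arzelà–Ascoli, $K$ is near $y$ the union of two ordered $C^{1,\alpha}$ graphs. Such graphs are tangent where they meet, so $S$ is closed.

By a countable cover and a diagonal subsequence, every flat point is then the centre of arbitrarily small *charts*. A chart is a cylinder $Q$ in which $U_k$ is regular for all large $k$, with the same axis and number of sides, and with graphs converging in $C^1$ to functions $g_\pm$. The set $A\cap Q$ is the union of the limiting sides.

**Lemma 3.1.**

(a) *$\xi_k\to\xi$ strongly in $L^2_{\rm loc}(\mathbb R^n\setminus S)$. Off $K$, the field $\xi$ is locally the gradient of a harmonic function. On each side of a chart, it is continuous up to the graph and tangent to it.*

(b) *Let $O$ be a side of a chart. If the graph bounding $O$ is affine, or if the chart does not meet $V$, then $\xi=0$ on the component of $A$ containing $O$.*

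(c) *$K\setminus S$ is an embedded $C^1$ hypersurface.*

*Proof.* (a) Let $O_k\to O$ be corresponding sides in a chart $Q$. On $O_k$ put $v_k=r_k^{-1/2}(U_k-m_k)$, where $m_k$ is the mean of $U_k$ on $O_k$. The sides are uniformly Lipschitz, so the $v_k$ extend to a bounded sequence in $H^1(Q)$. Assume $v_k\rightharpoonup v$. Then $\nabla v=\xi$ on $O$. Also, the traces of $U_k=m_k+\sqrt{r_k}\,v_k$ on the graphs converge in $L^2$ to the constant $a|_O$.

Let $\varphi_k$ be bounded in $H^1(Q)$ and supported in a fixed compact subset of $Q$. By the trace inequality, the competitor $U_k+t\sqrt{r_k}\,\varphi_k1_{O_k}$ increases the surface energy by at most $O(\sqrt{r_k})$. So for each $t\in\mathbb R$,
$$0\le2t\int_{O_k}\nabla v_k\cdot\nabla\varphi_k+Ct^2+o(1).$$
Hence $\int_{O_k}\nabla v_k\cdot\nabla\varphi_k\to0$.

Taking $\varphi_k=\zeta(v_k-v)$, with $\zeta$ a cutoff, gives strong convergence. Taking $\varphi_k$ independent of $k$ shows that $v$ is harmonic in $O$ with zero Neumann data. So $v$ is $C^{1,\alpha}$ up to the graph. The same argument applies in balls away from $K$.

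(b) Move the upper side of $U_k$ by the map $\Phi_t$ of (2.1), with $\varphi\ge0$ and $t>0$, and put $0$ in the vacated region. Let $k\to\infty$, using (a), and then differentiate at $t=0$. With the same argument for a lower side, we get
$$\pm a^2\mathcal Mg_\pm\le-|\xi|^2\tag{3.3}$$
in distributions, where $a$ and $\xi$ are taken from $O_\pm$.

A chart that misses $V$ is two-sided with $g_+=g_-$. So under either hypothesis, (3.3) forces $\nabla v=0$ on the graph. Extend $v$ by a constant across the graph. The result is weakly harmonic, hence constant. Analyticity of $\xi$ proves (b).

(c) In a two-sided chart, (3.3) makes $g_+-g_-\ge0$ a supersolution of a uniformly elliptic equation. So it is positive or identically zero. ∎

Call a limit *tame* if $\mathcal H^{n-1}(S)=0$. Then $K$ is rectifiable, and flat points are dense in $K$ by (3.2). For a tame limit put $\mu=\theta\,\mathcal H^{n-1}|_K$, where $\theta\ge\delta^2$ is the sum of the values of $a^2$ on either side of the hypersurface $K\setminus S$.

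**Lemma 3.2.** *Let the limit be tame. Let $z\in C_c^\infty(\mathbb R^n)$, and let $\Phi$ be a diffeomorphism equal to the identity outside a compact set, with tangential Jacobian $J_K\Phi$. Then*
$$\int_A\Big(|D\Phi^{-T}(\xi+\nabla z)|^2\det D\Phi-|\xi|^2\Big)+\int(J_K\Phi-1)\,d\mu\ge0.\tag{3.4}$$
*In particular $\operatorname{div}\xi=0$ in $\mathbb R^n$, and for $X\in C_c^\infty(\mathbb R^n;\mathbb R^n)$,*
$$\int\big(|\xi|^2\operatorname{div}X-2\,\xi\cdot DX\,\xi\big)+\int\operatorname{div}_KX\,d\mu=0.\tag{3.5}$$

*Proof.* The competitor $(U_k+\sqrt{r_k}\,z1_{A_k})\circ\Phi^{-1}$ gives (3.4) for $A_k,\xi_k,K_k,\mu_k$, up to $o(1)$. Away from $S$ all terms converge, by Lemma 3.1(a) and the convergence of graphs and traces.

Any compact part of $S$ is covered by finitely many balls with $\sum\rho_i^{n-1}<\epsilon$. By (3.1), these balls contribute at most $C\epsilon$, both before and after the limit. This proves (3.4). The other two statements are its first variations. ∎

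**Lemma 3.3.** *Let the limit be tame, and let $E$ be a bounded open subset of a component of $A$. Suppose that $M=\overline{\partial E\setminus K}$ satisfies $\mathcal H^{n-1}(M)<\infty$ and $\mathcal H^{n-1}(M\cap K)=0$. Then*
$$\mathcal H^{n-1}(\partial E\cap K)\le\mathcal H^{n-1}(\partial E\setminus K).$$

*Proof.* Let $\chi\in BV$ take values in $[0,1]$ and be supported in a fixed ball. Compare $U_k$ with $U_k1_{\{\chi\le t\}}$, and integrate over $t\in(0,1)$ using the coarea formula. Writing $\pm$ for the two traces on $K_k$, we get
$$\int_{K_k}\sum_\pm(U_k^\pm)^2\chi^\pm\,d\mathcal H^{n-1}\le\int_{\mathbb R^n\setminus K_k}U_k^2\,d|D\chi|+o(1).\tag{3.6}$$

Put $N=S\cup(M\cap K)$. Cover $N\cap\overline E$ by finitely many balls with $\sum\rho_i^{n-1}<\epsilon$. Cutting off in the doubled balls gives $\zeta\in C_c^\infty(\mathbb R^n\setminus N)$ with $0\le\zeta\le1$ and
$$\int_E|\nabla\zeta|+\int_{\partial E\cap K}(1-\zeta)\,d\mathcal H^{n-1}\le C\epsilon.$$
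Write $\zeta$ as a finite sum of smooth functions $\zeta_j\ge0$. We arrange that each is supported either in a chart disjoint from $M$, or in a ball whose closure misses $K$.

In such a chart, $E$ is a union of sides, and we let $E_{j,k}$ be the union of the corresponding sides of $U_k$. In such a ball, we let $E_{j,k}=E$. Apply (3.6) to $\chi=\sum_j\zeta_j1_{E_{j,k}}$.

Off $K_k$, the singular part of $|D\chi|$ is at most $\zeta\,\mathcal H^{n-1}|_{\partial E\setminus K}$. The absolutely continuous part of $D\chi$ tends to $1_E\nabla\zeta$ in $L^1$. Let $k\to\infty$ and divide by the constant value of $a^2$ on $E$. This gives
$$\int_{\partial E\cap K}\zeta\,d\mathcal H^{n-1}\le\mathcal H^{n-1}(\partial E\setminus K)+\int_E|\nabla\zeta|.$$
Now let $\epsilon\to0$. ∎

## 4. Limits have no compact pieces

**Proposition 4.1.** *In a tame limit, $K$ has no nonempty compact relatively open subset.*

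*Proof.* Suppose $Z$ is such a subset. Take a function in $C_c^\infty$ equal to $1$ on $Z$ and $0$ on $K\setminus Z$, and a regular level of it in $(0,1)$. Some component $\Gamma$ of this level encloses a point of $Z$. It is a compact connected hypersurface disjoint from $K$.

Let $G$ be the component of $\mathbb R^n\setminus K$ containing $\Gamma$, and let $T\subset G$ be an open tubular neighbourhood of $\Gamma$. Removing a thinner closed tubular neighbourhood from $\mathbb R^n$ leaves two connected open sets, $D_1$ bounded and $D_0$ unbounded. Both meet $K$, since $K$ is unbounded. Choose a smooth $\eta$ with values in $[0,1]$, equal to $1$ on $D_1$ and to $0$ on $D_0$.

**Step 1: both $D_0$ and $D_1$ meet $V$.** If $\xi=0$ on $G$, then (3.5) with $X=\eta(y)y$ gives
$$(n-2)\int\eta|\xi|^2+(n-1)\mu(D_1)=0.$$
This contradicts (3.2). So $\xi\not\equiv0$ on $G$, and in particular $G\subset A$.

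A closed $\mathcal H^{n-1}$-null set does not disconnect a domain, so $D_j\setminus S$ is connected. It meets both $G$ and $K$. Hence it contains a point of $\partial G$, which is flat. A small chart at this point lies in $D_j$ and has a side in $G$. By Lemma 3.1(b), this chart meets $V$.

**Step 2: the second variation.** Let $z=(z^1,\dots,z^n)\in C_c^\infty(\mathbb R^n;\mathbb R^n)$. Apply (3.4) with $\Phi=\mathrm{id}+t\eta e_i$ and the function $tz^i$. The surface term vanishes, because $\nabla\eta=0$ on $K$. For every vector $q$,
$$|D\Phi^{-T}q|^2\det D\Phi=(1+t\partial_i\eta)|q|^2-2tq_i\,\nabla\eta\cdot q+\frac{t^2q_i^2|\nabla\eta|^2}{1+t\partial_i\eta}.$$
Insert $q=\xi+t\nabla z^i$. The coefficient of $t^2$ in (3.4) must be nonnegative. Put
$$P=\nabla\eta\cdot\xi,\qquad\omega_{ij}=\partial_i\eta\,\xi_j-\partial_j\eta\,\xi_i,$$
where subscripts on $\xi$ now denote components. These functions are smooth and compactly supported in $T$, and $|\nabla\eta|^2|\xi|^2=P^2+\sum_{i<j}\omega_{ij}^2$. Summing the $t^2$ coefficients over $i$ gives
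$$0\le\int_A|Dz|^2+\int\Big(P^2-2P\operatorname{div}z+\sum_{i<j}\big[\omega_{ij}^2-2\omega_{ij}(\partial_iz^j-\partial_jz^i)\big]\Big).\tag{4.1}$$

**Step 3: the choice of $z$.** Using the Newtonian potential, define
$$z^j=\Delta^{-1}\Big(\partial_jP+\sum_i\partial_i\omega_{ij}\Big).$$
The two-form $\omega$ is closed, because $\xi$ is curl free in $T$. Therefore
$$\operatorname{div}z=P,\qquad\partial_iz^j-\partial_jz^i=\omega_{ij}.$$
Also $z=O(|y|^{1-n})$ and $Dz=O(|y|^{-n})$. So (4.1) applies to $z$ after a cutoff, and integration by parts gives
$$\int_{\mathbb R^n}|Dz|^2=\int\Big(P^2+\sum_{i<j}\omega_{ij}^2\Big).$$
Thus (4.1) becomes
$$0\le\int_A|Dz|^2-\int_{\mathbb R^n}|Dz|^2=-\int_V|Dz|^2.$$
The field $z$ is harmonic in $D_0$ and in $D_1$. By Step 1, it is constant in each of them.

**Step 4: the contradiction.** The field $\eta\xi-z$ is divergence free and curl free in $T$, hence analytic there. It is constant in $T\cap D_0$, hence in $T$. So $\xi$ is constant in $T\cap D_1$, and therefore $\xi\equiv\xi_0\ne0$ in $G$.

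By Lemma 3.1(a), $\xi_0$ is tangent to $\partial G$ at $\mathcal H^{n-1}$-a.e. point. Hence $\xi_0\cdot D1_G=0$, and $1_G$ is a.e. invariant under translations parallel to $\xi_0$. But such a translation carries a small ball in $V\cap D_1$ into $T\subset G$. This is a contradiction. ∎

## 5. The plane

In this section $n=2$. The first lemma is a projection argument of a kind standard in Mumford–Shah theory [Da]. The facts about rectifiability that it uses are in [M].

**Lemma 5.1.** *Every planar limit is tame.*

*Proof.* Split $K=K^r\cup K^u$ into its rectifiable and purely unrectifiable parts. At a.e. point of $K^r$, the set $K$ has an approximate tangent line. By (3.2), such a point is flat. It remains to show that $\mathcal H^1(K^u)=0$.

Suppose not. By the density theorems, there is $y\in K^u$ with
$$\mathcal H^1(K^r\cap B_\rho(y))+\int_{B_\rho(y)}|\xi|^2=o(\rho)\qquad(\rho\to0).\tag{5.1}$$
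By Besicovitch's projection theorem, we can choose axes on which both projections of $K^u$ are null. So for small $\rho$ there is a compact set of radii $t\in(\rho,2\rho)$, of measure at least $\rho/2$, for which $\partial Q_t(y)$ misses $K$.

The union of these curves is compact, and $\xi_k\to\xi$ strongly near it. Thus for large $k$ one of them, $\partial Q_{t_k}(y)$, misses $K_k$, carries an $H^1$ trace of $U_k$, and satisfies
$$\rho\int_{\partial Q_{t_k}(y)}|\xi_k|^2\,d\mathcal H^1\le C\int_{Q_{2\rho}(y)}|\xi|^2+o(1).$$
Let $m$ be the mean of that trace. Inside the square, replace $U_k-m$ by the extension of its trace that is $1$-homogeneous about $y$. This removes all jumps in the square. By Poincaré's inequality on the curve, the new rescaled energy in the square is at most $C\rho\int_{\partial Q_{t_k}(y)}|\xi_k|^2$.

Using (3.1) and letting $k\to\infty$, we get $c\rho\le C\int_{Q_{2\rho}(y)}|\xi|^2$. This contradicts (5.1). ∎

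**Lemma 5.2.** *If $p\ne q$ are the endpoints of a simple arc in $K$, then the open segment $(p,q)$ is not contained in $A$.*

*Proof.* Suppose it lies in a component $G$ of $A$, and take it to be horizontal. The arc and the segment bound a Jordan domain. Let $E$ be the intersection of this domain with $G$, and put $\Sigma=\partial E\cap K$. Since $\partial E\subset K\cup(p,q)$, Lemma 3.3 gives $\mathcal H^1(\Sigma)\le|p-q|$.

From each point of $(p,q)$, one vertical half-line enters $E$, and it must leave $E$ through $\Sigma$. Every horizontal line that meets $E$ and does not contain the segment also meets $\Sigma$. Let $\tau$ be a unit tangent to $\Sigma$. By the area formula, $\int_\Sigma|\tau_1|\ge|p-q|$ and $\int_\Sigma|\tau_2|>0$. Hence
$$\mathcal H^1(\Sigma)^2\ge\Big(\int_\Sigma|\tau_1|\Big)^2+\Big(\int_\Sigma|\tau_2|\Big)^2>|p-q|^2,$$
a contradiction. ∎

**Proposition 5.3.** *For every planar limit, $K/t$ converges to a line through $0$ as $t\to\infty$.*

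*Proof.* **Step 1: local connectedness.** Let $B$ be a disc centred at $y\in K$. The compact set $(K\cap\overline B)\cup\partial B$ is connected. Otherwise a piece of it separated from $\partial B$ would contradict Proposition 4.1.

A continuum of finite length is a Lipschitz image of an interval [Da, §30], so it is locally arcwise connected. Hence there is a smaller disc $B'$ centred at $y$ such that any two points of $K\cap B'$ are joined by a simple arc in $K$.

**Step 2: convexity.** Let $G$ be a component of $A$, let $y\in\partial G$, and let $B'$ be as in Step 1. Then $B'\setminus G$ is convex. Otherwise some open segment in $G$ would have both endpoints in $\partial G\cap B'\subset K$, contrary to Lemma 5.2.

So the closed set $\mathbb R^2\setminus G$ is locally convex, and its components $L$ are relatively open in it. A closed, connected, locally convex set is convex (the Tietze–Nakajima theorem), so each $L$ is convex. Each $L$ is unbounded, since otherwise $K\cap L$ would contradict Proposition 4.1.

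**Step 3: finiteness.** For each such pair $(G,L)$, the set $\partial L\subset K$ meets every large circle centred at $0$. Indeed, $L$ is connected and unbounded, and its complement contains a half-plane. So
$$\liminf_{R\to\infty}R^{-1}\mathcal H^1(\partial L\cap B_R)\ge1.$$
Every flat point lies on $\partial L$ for at least one and at most two pairs. By (3.2), there are finitely many pairs. Since flat points are dense,
$$K=\partial L_1\cup\dots\cup\partial L_N.$$

**Step 4: the blow-down.** For $y_j\in L_j$, the sets $(L_j-y_j)/t$ decrease to the recession cone of $L_j$. So their boundaries converge to the boundary of this cone, which consists of one or two rays. Hence $K/t$ converges to a nonempty finite union $K_\infty$ of rays from $0$.

The set $K_\infty$ belongs to a limit, whose data we again call $a,A,\xi,\mu$. The components of $A$ are sectors, and every ray borders one of them. By Lemma 5.2, each of these sectors has opening at least $\pi$. If there are two, they are complementary half-planes and $K_\infty$ is a line.

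If there is only one, then $K_\infty$ is its boundary. This consists of rays with unit directions $e,e'$, possibly equal. By Lemma 3.1(b), $\xi=0$. Then (3.5) gives $a^2X(0)\cdot(e+e')=0$ for all $X$. So $e'=-e$, and $K_\infty$ is again a line. ∎

**Proof of Theorem A.** Suppose the first claim fails for $c=k^{-2}$, with data $u_k,x_k,r_k,\Lambda_k$. Blow up at $x_k$ at the scale $r_k/k$. This sequence satisfies the assumptions of Section 3, and we let $K$ be a limit.

By Proposition 5.3, $\beta_K(0,2t)<\varepsilon/4$ for some $t>0$. Hence $\beta_{K_{u_k}}(x_k,tr_k/k)\le\varepsilon$ for large $k$. But $tr_k/k\in[k^{-2}r_k,\varepsilon r_k]$ for large $k$, a contradiction.

For the second claim, choose $\varepsilon$ with $2\varepsilon+\varepsilon^s\le\varepsilon_0$ and apply Theorem 0. ∎

## 6. Rotational symmetry

**Proof of Theorem B.** Take the axis to be $\{x'=0\}$ and put $\sigma=|x'|$. Write $u(x)=w(\sigma,x_n)$.

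**Step 1: away from the axis.** Let $x\in K_u$ and $0<R\le\frac12\min\{1,\sigma(x),\operatorname{dist}(x,\partial D)\}$. In the disc of radius $R$ about $(\sigma(x),x_n)$, the profile $w$ minimizes the planar functional $F_\lambda$ weighted by $\sigma^{n-2}$.

On a subdisc $B_r$, the ratio of any two values of the weight is at most $1+Cr/R$. Comparison with $0$ gives $F(w;B_r)\le Cr$. So for any competitor $\tilde w$ in $B_r$,
$$F(w;B_r)\le F(\tilde w;B_r)+Cr^2/R\le F(\tilde w;B_r)+CR^{-s}r^{1+s}.$$
The density bounds for $J_w$ follow from those for $J_u$ by integrating over the angular variables. Thus $w$ is a planar quasiminimizer with $\Lambda R^s\le C$.

Theorem A gives $\rho\in[c_\varepsilon R,\varepsilon R]$ at which $K_w$ has flatness at most $\varepsilon$. Rotating, we get
$$\beta_{K_u}(x,\rho)\le\varepsilon+C\rho/\sigma(x)\le C\varepsilon.$$
Fix $\varepsilon$ small. By Theorem 0, $u$ is regular in a cylinder about $x$ of size at least $cR$.

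Now let $0\in K_u$ lie on the axis. Near $0$ we have $|\nabla u|\le C\sigma^{-1/2}$. Within distance $c\sigma$ of $K_u$ this follows from Theorem C. Elsewhere it follows from (1.1) and harmonicity.

Call a limit of blow-ups of $u$ at $0$ an *axial limit*. This class is closed under further blow-up at $0$. Every axial limit is rotation invariant, has $S$ contained in the axis, and satisfies $|\xi|\le C\sigma^{-1/2}$. It is tame because $n\ge3$. By Theorem 0, it suffices to find one axial limit for which $K$ is a hyperplane.

**Step 2: the stream function.** Fix an axial limit. Since $\operatorname{div}\xi=0$, there is a locally Lipschitz function $\psi$ on the half-plane $\{\sigma>0\}$ with
$$\partial_\sigma\psi=\sigma^{n-2}\,\xi\cdot e_n,\qquad\partial_n\psi=-\sigma^{n-2}\,\xi\cdot e_\sigma.$$
As $|\nabla\psi|\le C\sigma^{n-5/2}$, the function $\psi$ extends to the axis as a constant, which we take to be $0$. Thus
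$$|\psi|\le C\sigma^{n-3/2}.\tag{6.1}$$

By Lemma 3.1(c), the section of $K$ by this half-plane is a relatively closed embedded $1$-manifold. By Lemma 3.1(a), $\psi$ is constant on each of its components. Call a component *exceptional* if this constant is nonzero.

By (6.1), an exceptional curve has positive distance from the axis. Its rotation is therefore closed and relatively open in $K$. By Proposition 4.1, it is unbounded.

**Step 3: only finitely many exceptional curves meet $B_1$.** Suppose $m$ of them do. Each contains an arc crossing the half-annulus $\{\sigma>0,\ 1<|y|<3\}$ from the inner to the outer half-circle. These disjoint arcs cut the half-annulus into regions, each bordering at most two of the arcs.

At a point with $|y|=2$, each arc borders a component of $A\cap\{1<|y|<3\}$. The section of such a component lies in a single region. So there are at least $m/2$ distinct components $E$, each containing a point $x$ with $B_{1/2}(x)\subset\{1<|y|<3\}$.

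Put $v(r)=|E\cap B_r(x)|>0$. For a.e. $r<1/2$, Lemma 3.3 applies to $E\cap B_r(x)$. With the isoperimetric inequality it gives
$$c\,v(r)^{(n-1)/n}\le2\mathcal H^{n-1}(E\cap\partial B_r(x))=2v'(r).$$
Hence $|E|\ge c$, and so $m\le C$.

Consequently $\psi=0$ on $K\cap B_{r_0}$ for some $r_0>0$.

**Step 4: an axial limit with $\xi=0$.** Off $K$, the field $\xi$ is curl free, which means $\operatorname{div}(\sigma^{2-n}\nabla\psi)=0$ in the half-plane. So $\phi=\sigma^{1-n}\psi$ satisfies
$$\partial_\sigma^2\phi+\frac n\sigma\,\partial_\sigma\phi+\partial_n^2\phi=0$$
there. This is Laplace's equation for rotation invariant functions on $\mathbb R^{n+1}\times\mathbb R$.

In the ball $B_{r_0}$ of that space, off the axis, $|\phi|$ is continuous and is harmonic where it is positive. So it is subharmonic off the axis. By (6.1), $|\phi|\le C\sigma^{-1/2}$. Cutting off a test function in $\{\sigma<\epsilon\}$ therefore produces an error $O(\epsilon^{-2}\epsilon^{-1/2}\epsilon^{n+1})$, which tends to $0$. So $|\phi|$ is subharmonic across the axis, and hence locally bounded.

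Thus $|\psi|\le C\sigma^{n-1}$ near $0$. The rescaled field $t^{1/2}\xi(t\,\cdot)$ has stream function $t^{3/2-n}\psi(t\,\cdot)$, which is $O(t^{1/2})$ on bounded sets. Letting $t\to0$, we obtain an axial limit with $\xi=0$.

**Step 5: conclusion.** For this limit, (3.5) says that $\mu$ is a stationary rectifiable varifold, with multiplicity at least $\delta^2$. By the monotonicity formula, its tangent varifolds at $0$ are cones [Si, §§19, 42]. By (3.2), the supports converge as well. So there is an axial limit with $\xi=0$ for which $K$ is a cone.

Off the axis, this $K$ is an embedded rotation invariant hypersurface. It is therefore a locally finite union of cones $\{y_n=\kappa\sigma\}$, with $\theta$ constant on each. By (3.5), each has zero mean curvature. That mean curvature is $(n-2)\kappa/(\sigma\sqrt{1+\kappa^2})$, so $\kappa=0$.

Points off the axis are dense in $K$ by (3.2). Hence $K=\{y_n=0\}$. ∎

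**Proof of Corollary D.** First let $n\ge3$, with $\Omega$ rotation invariant. We show that every minimizer $u$ is rotation invariant.

For $e\in\mathbb S^{n-2}$ put $u_e(x)=u(|x'|e,x_n)$. By slicing [AFP, §3.11], and since the axis is $\mathcal H^{n-1}$-null, $u_e$ is an admissible $SBV$ function for a.e. $e$. Let $\Pi$ be the orthogonal projection onto the span of $e_\sigma$ and $e_n$, and let $\nu_u$ be the normal to $J_u$. By the coarea formula, the average of $F_\lambda(u_e;\mathbb R^n)$ over $e$ equals
$$\int|\Pi\nabla u|^2+\int_{J_u}(\overline u^2+\underline u^2)\,|\Pi\nu_u|\,d\mathcal H^{n-1}+\lambda|\{u>0\}|.$$
By minimality this is at least $F_\lambda(u;\mathbb R^n)$. So $\Pi\nabla u=\nabla u$ a.e., and $\Pi\nu_u=\nu_u$ a.e. on $J_u$. All angular derivatives of $u$ therefore vanish as measures, and $u$ is rotation invariant.

Now Theorem A or Theorem B applies at every point of $K_u\setminus\overline\Omega$. Theorem C gives the $C^{1,1}$ regularity and the local gradient bound. At each point of $K_u$ the two one-sided limits of $u$ differ, by the last assertion of Theorem C at contact points. So $K_u=J_u$.

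Finally, let $\lambda\ge1$. Since $u\le1$ and the inner normal derivative of $u$ equals $b_\pm>0$, we have $b_\pm<1$. Hence $f_\pm<0$. By Theorem C, the contact set is empty and the graphs are smooth. ∎
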